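\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\ov}{\overline}
\newcommand{\Tcl}{\T^{\mathrm{class}}}
\newcommand{\mat}[1]{\begin{bmatrix}#1\end{bmatrix}}
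\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

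\title[Deformation rings and cusp forms of weight one]{Deformation rings of reducible representations and cusp forms of weight one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be an odd prime and $\chi$ an odd character of finite order. We determine the ordinary deformation ring $R$, with determinant $\chi$, of any non-split extension of $\ov\chi$ by the trivial character which splits at $p$. No hypothesis on class groups, on the order of $\chi$ or on the tame level is needed. The ring $R$ is a completed local ring of $\Proj\Sym S$, where $S$ is the Hecke module of ordinary $p$-adic cusp forms of weight one; explicit quadrics have to be imposed if $\ov\chi$ is trivial at $p$. It equals the Hecke algebra $T$ exactly when the residual datum is unique, while Wiles' numerical equality between $R$ and $T$ holds in all cases. As an application we prove a conjecture of Maksoud. For quadratic $\chi$ and inert $p$ we show that $R$ is the classical weight one Hecke algebra if and only if the Hilbert $p$-class field lies in the anticyclotomic $\Z_p$-extension.
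\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be an odd prime and $\Oo$ the valuation ring of a finite extension of $\Q_p$, with residue field $\F$. Let $\chi:G_\Q\to\Oo^\times$ be an odd character of finite order and let
$$\rho_0=\mat{1&*\\0&\ov\chi}:G_\Q\to\GL_2(\F)$$
be a non-split representation which splits on a decomposition group $D_p$. Suppose for the moment that $\ov\chi|_{D_p}\neq1$. The ordinary deformations of $\rho_0$ with determinant $\chi$, unramified outside a finite set $\Sigma$, are parametrised by a ring $R$. They should come from ordinary $p$-adic cusp forms of weight one, which need not be classical. Write $S_1$ for the Eisenstein component of the module of such forms and $\T_1$ for its Hecke algebra.

Let $F$ be the splitting field of $\chi$ and $C_F=\Cl(F)\otimes\Oo$. Berger and Klosin \cite[Theorem 4.20]{BK} proved that $R\cong\T_1$ if $C_F^{\chi^{-1}}$ is cyclic and $C_F^\chi=0$. They also require $\chi$ to have order prime to $p$, the level to be minimal and one of three local conditions to hold at $p$. Finally they assume that no two of the relevant Hida families cross in weight one (to our knowledge the journal version needs this only for the reducedness of $\T_1$).

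In this article we determine $R$ with none of these hypotheses. The answer cannot always be $\T_1$, since the extension class of $\rho_0$ may move without changing the trace. We show that these extra parameters are recorded by the Hecke module $S_1$. The possible $\rho_0$ are in canonical bijection with the $\F$-points $z_0$ of the scheme $\PP(S_1)=\Proj\Sym_{\T_1}S_1$, and our main result (Theorem \ref{main}) is an isomorphism
\begin{equation}\label{intro}
R\cong\widehat{\Oo}_{\PP(S_1),z_0}.
\end{equation}
It follows that $R=\T_1$ if and only if $\rho_0$ is unique up to isomorphism. In the setting of \cite{BK} this says that the cyclicity of $C_F^{\chi^{-1}}$ is necessary and sufficient for $R=\T_1$. When it fails, $R$ is neither finite nor flat over $\Oo$, and it is not generated by traces. Even then every deformation over a finite ring occurs, as a Galois module, in the torsion of a modular abelian variety (Corollary \ref{abvar}). We obtain \eqref{intro} by specialising a $\Lambda$-adic statement (Theorem \ref{moduli}), which covers all weights at once.

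We also treat the exceptional case $\ov\chi|_{D_p}=1$. Here, following Calegari and Emerton \cite{CE}, the ordinary line is made part of the deformation problem. The isomorphism \eqref{intro} then holds with $\PP(S_1)$ replaced by a subscheme defined by explicit quadrics.

Although $R$ and $\T_1$ differ in general, the equality in the numerical criterion of Wiles \cite{Wi95} survives. For any $\Oo$-point of $R$, with kernel $\fp$ and eigensystem $\lambda:\T_1\to\Oo$, we prove in Theorem \ref{numerical} that
$$\Fitt_\Oo(\fp/\fp^2)=\lambda(\Ann_{\T_1}\ker\lambda).$$
In the exceptional case Maksoud \cite[Conjecture 1.5.1]{Mak} recently conjectured a criterion for $\T_1$ to be Gorenstein, and a formula for the congruence number of the weight one Eisenstein series. He proved the conjecture for quadratic $\chi$ and obtained partial results for other $\chi$. We deduce all three parts of it (Corollary \ref{maksoud}).

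Quadratic characters are excluded from the ordinary theorem of \cite{BK}. For them, with $p$ inert in $F$ and $C_F$ cyclic, \cite[Theorem 5.6]{BK} identifies the ring of deformations which are split at $p$ with a Hecke algebra $\Tcl$ of classical forms. In Theorem \ref{quadratic} we decide when the splitting is automatic: $R\cong\Tcl$ if and only if the Hilbert $p$-class field of $F$ lies in the anticyclotomic $\Z_p$-extension.

We now describe the method. Instead of fixing $\rho_0$ we consider all representations generated by their ordinary line. Obstruction theory, carried out equivariantly for the diagonal torus, presents their moduli space $Z$ as the zero locus of $\nu$ homogeneous equations in a toric scheme of relative dimension $\nu$ over the Iwasawa algebra $\Lambda$. Euler characteristic formulas give the degrees of the equations. For these degrees the Koszul complex $K$ and its twist $K\otimes\cL$ by the tautological bundle are dual to each other, and neither has cohomology in positive degrees. A finiteness theorem of Skinner--Wiles \cite{SW99} and Pan \cite{Pan} then forces both cohomologies to be free $\Lambda$-modules (Theorem \ref{duality}). They can therefore be identified in characteristic zero, where we use the modularity theorems of the same authors and the vanishing of adjoint Selmer groups \cite{NT}. The first is the Hecke algebra and the second is the module of cusp forms.

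Several ingredients have antecedents. Algebraic families of representations over pseudodeformation rings were constructed by Bella\"iche--Chenevier \cite{BC} and Wang-Erickson \cite{WE}. Deducing flatness from finiteness and a count of relations is the method of B\"ockle and Khare--Wintenberger \cite{KW}. Pushing forward a Koszul complex is the technique of Kempf and Weyman \cite{Wey}, familiar also from the theory of residual intersections. Integral $R=T$ theorems for Eisenstein Hida families were proved under vanishing hypotheses on class groups by Skinner--Wiles \cite{SW97} and, for pseudodeformation rings, by Wake and Wang-Erickson \cite{WWE17} (see also \cite{WWE18}). For minimal level and $\ov\chi|_{D_p}\ne1$, the number of generators of $S_1$ can also be read off from the work of Ohta \cite{Oh}, under his hypotheses. Dotto and Thorne \cite{DT} use the rings of all the extensions $\rho_0$ together, to prove modularity in characteristic zero over totally real fields.

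We do not treat $p=2$. Nor do we treat representations which are not generated by their ordinary line, such as the extensions in the opposite order studied in \cite{SW97}.

\section{Selmer groups}

Let $E/\Q_p$ be a finite extension with valuation ring $\Oo$, uniformizer $\varpi$ and residue field $\F$, where $p>2$. Let $\Sigma$ be a finite set of primes containing $p$, and $G$ the Galois group of the maximal extension of $\Q$ unramified outside $\Sigma\cup\{\infty\}$. For each prime $\ell$ we fix a map from $D_\ell=\Gal(\ov\Q_\ell/\Q_\ell)$ to $G$ and write $I_\ell$ for the inertia group. Let $\epsilon$ be the cyclotomic character and $\langle\epsilon\rangle$ its projection to $1+p\Z_p$. We abbreviate $\dim_\F H^i$ to $h^i$. For the duality theorems and Euler characteristic formulas used below see \cite{NSW}.

For a character $\xi:G\to\F^\times$ let $\res^i:H^i(G,\xi)\to H^i(D_p,\xi)$ be the restriction map, and put $\Sel(\xi)=\ker\res^1$.

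\begin{lemma}\label{odd}
Let $\xi:G\to\F^\times$ be odd.
\begin{enumerate}
\item One has $h^2(G,\xi)=h^1(G,\xi)-1$.
\item If $\xi|_{D_p}\neq1$ and $\Sel(\xi)\neq0$, then $\dim\coker\res^1+\dim\ker\res^2=\dim\Sel(\xi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is the global Euler characteristic formula. In (2) the local formula gives $h^2(D_p,\xi)=h^1(D_p,\xi)-1$, so it is enough to show that $\res^2$ is onto. Consider the Poitou--Tate sequence
$$H^2(G,\xi)\to\bigoplus_{\ell\in\Sigma}H^2(D_\ell,\xi)\to H^0(G,\xi^{-1}\ov\epsilon)^*\to0.$$
The last term vanishes unless $\xi=\ov\epsilon$. In that case each local term maps isomorphically onto it, so $\res^2$ is onto provided that $\Sigma\neq\{p\}$. If $\xi=\ov\epsilon$ and $\Sigma=\{p\}$, then $H^1(G,\xi)$ is spanned by the Kummer class of $p$ and $\Sel(\xi)=0$.
\end{proof}

\begin{lemma}\label{trivial}
Let $\Sigma_0\subset\Sigma-\{p\}$, and let $s$ be the dimension of the space of homomorphisms $G\to\F$ unramified at $\Sigma_0$. The kernel of $H^2(G,\F)\to\bigoplus_{\ell\in\Sigma_0}H^2(D_\ell,\F)$ has dimension at most $s-1$.
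\end{lemma}

\begin{proof}
By class field theory $s-1$ is the number of $\ell\in\Sigma-\Sigma_0$ with $\ell\equiv1\pmod p$. This number equals $\sum_{\ell\in\Sigma-\Sigma_0}h^2(D_\ell,\F)$. A $\Sigma$-unit of $\Q$ which is a $p$-th power at every $\ell\in\Sigma$ is a $p$-th power. So by Poitou--Tate duality $H^2(G,\F)$ injects into $\bigoplus_{\ell\in\Sigma}H^2(D_\ell,\F)$.
\end{proof}

\begin{lemma}\label{charzero}
Let $\xi:G\to\ov\Q_p^\times$ have finite order. For $k=1$, and for all but finitely many $k\geq2$, restriction to $D_p$ is injective on $H^1(G,\ov\Q_p(\xi\langle\epsilon\rangle^{1-k}))$.
\end{lemma}

\begin{proof}
Let $L$ be the splitting field of $\xi$ and $L_\infty$ its cyclotomic $\Z_p$-extension. If $k=1$, a class in the kernel restricts to a homomorphism $G_L\to\ov\Q_p$ unramified above $p$, which is zero by class field theory. If $k\geq2$, the local $H^1$ vanishes at all $\ell\neq p$, and restriction to $L_\infty$ is injective. A non-zero class in the kernel then shows that $\xi\langle\epsilon\rangle^{1-k}$ occurs in $X_\infty\otimes_{\Z_p}\ov\Q_p$, where $X_\infty$ is the unramified Iwasawa module of $L_\infty$. This space is finite-dimensional by Iwasawa's theorem.
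\end{proof}

\begin{rem}\label{classgroups}
Suppose that $\chi$ has order prime to $p$ and is ramified at all $\ell\in\Sigma-\{p\}$. Let $C'_F$ be the quotient of $C_F$ by the classes of the primes above $p$. For $\xi=\chi^{\pm1}$ we have $H^1(D_\ell,\ov\xi)=0$ for $\ell\in\Sigma-\{p\}$, so inflation-restriction gives $\Sel(\ov\xi)=\Hom_\Oo((C'_F)^\xi,\F)$. If $\ov\chi|_{D_p}\neq1$, then $(C'_F)^\xi=C_F^\xi$.
\end{rem}

\section{Deformation theory}

\subsection{Assumptions}\label{assumptions}
Let $\chi:G\to\Oo^\times$ be any odd character of finite order. Let $\Sigma_0$ be any set, possibly empty, of primes $\ell\neq p$ at which $\ov\chi$ is ramified. We will ask for minimal ramification at $\Sigma_0$, and impose no condition at $\Sigma_1=\Sigma-\Sigma_0-\{p\}$. Put
$$h=\dim\Sel(\ov\chi^{-1}),\qquad h'=\dim\Sel(\ov\chi).$$
We speak of the \emph{distinguished case} if $\ov\chi|_{D_p}\neq1$, and of the \emph{exceptional case} otherwise. In the distinguished case we assume $h\geq1$, which just says that some $\rho_0$ exists.

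Let $\Gamma$ be the Galois group of the $\Z_p$-extension of $\Q$, with generator $\gamma$ satisfying $\langle\epsilon\rangle(\gamma)=1+p$. Set $\Lambda=\Oo[[\Gamma]]=\Oo[[X]]$ with $X=\gamma-1$, and let $\cK$ be its fraction field. Let $\delta:G\to\Lambda^\times$ be the product of $\chi$ and the tautological character. The specialisation $\gamma\mapsto(1+p)^{k-1}$ is said to have weight $k$, so weight one is $X=0$.

Fix a Frobenius lift $\sigma_p\in D_p$ with trivial image in $\Gamma$, and $\tau_p\in I_p$ with image $\gamma$. As $h^1(D_p,\F)=2$, these generate the maximal pro-$p$ quotient of $D_p$. A character of that quotient is unramified if and only if it kills $\tau_p$. Fix also $\sigma_0\in G$ with $\ov\chi(\sigma_0)\neq1$, chosen in $D_p$ in the distinguished case.

\subsection{The deformation problems}
By a \emph{pair} over a local ring $A$ we mean a free $A$-module $V$ of rank two with a linear action of $G$, together with a rank one direct summand $V^+$ which generates $V$ as an $A[G]$-module. Choosing a generator $v$ of $V^+$ and an isomorphism $\bigwedge^2V\cong A$, we put
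$$\beta_V(r)=rv\wedge v\qquad(r\in A[G]).$$
This function is well defined up to a unit.

\begin{lemma}\label{beta}
One has $rv=0$ if and only if $\beta_V(\sigma r)=0$ for all $\sigma\in G$. In particular $\beta_V$ determines the pair. The line $V^+$ is $D_p$-stable, with character $\psi$ on $V/V^+$, if and only if $\beta_V(\sigma\sigma')=\psi(\sigma)\beta_V(\sigma')$ for all $\sigma\in D_p$, $\sigma'\in G$.
\end{lemma}

\begin{proof}
We have $\beta_V(\sigma r)=\det(\sigma)\,rv\wedge\sigma^{-1}v$, and the translates of $v$ span $V$. This gives the first assertion, and $V\cong A[G]/\Ann(v)$. The last condition says that the functional $w\mapsto w\wedge v$, whose kernel is $V^+$, transforms under $D_p$ by $\psi$.
\end{proof}

In what follows a \emph{finite} local ring is one of finite cardinality.

\begin{definition}\label{ordinary}
A pair over a finite local $\Lambda$-algebra $A$ is \emph{ordinary} if the action of $G$ is continuous and
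\begin{itemize}
\item[(i)] $\det V=\delta$, and $V/\fm_AV$ has semisimplification $1\oplus\ov\chi$;
\item[(ii)] $V^+$ is $D_p$-stable, and $D_p$ acts on $V/V^+$ by an unramified character $\psi\equiv1\pmod{\fm_A}$;
\item[(iii)] $V|_{I_\ell}\cong1\oplus\chi$ for $\ell\in\Sigma_0$.
\end{itemize}
\end{definition}

The automorphisms of a pair are scalars. Hence the deformations of an ordinary pair $(\rho_0,V_0^+)$ over $\F$ are simply the isomorphism classes of ordinary pairs reducing to it. We write $R$ for the universal ring of the deformations of weight one, that is, over algebras in which $X=0$. Its existence will also follow from Theorem \ref{moduli}.

In the distinguished case $V^+$ is an eigenline of $\sigma_0$, determined by $V$. Over $\F$ a $G$-stable line of $V$ must be complementary to $V^+$. So the ordinary pairs over $\F$ are exactly the representations $\rho_0$ of the introduction, and $R$ is their usual ordinary deformation ring.

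\subsection{A graded lifting ring}
For a homomorphism $\rho=\left[\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right]$ from $G$ to $\GL_2$ of a $\Lambda$-algebra, consider the conditions:
\begin{itemize}
\item[(A1)] $\det\rho=\delta$ and $\rho(\sigma_0)$ is diagonal;
\item[(A2)] $\tr\rho=1+\chi$ on $I_\ell$ for $\ell\in\Sigma_0$;
\item[(A3)] in the distinguished case, $b|_{D_p}=0$.
\end{itemize}
In the presence of (i), condition (A2) is equivalent to (iii). Indeed, the kernel of $I_\ell\to\Z_p(1)$ has pro-order prime to $p$ and acts by two residually distinct characters. Thus $\rho|_{D_\ell}\cong\psi_\ell\oplus\delta\psi_\ell^{-1}$ with $\psi_\ell\equiv1$. Condition (A2) then reads $(\psi_\ell-1)(\psi_\ell-\chi)=0$ on $I_\ell$, and $I_\ell$ is generated by the elements on which $\ov\chi\ne1$.

Let $\widehat\cA$ be the universal ring of continuous lifts of $\diag(1,\ov\chi)$ to finite local $\Lambda$-algebras satisfying (A1)--(A3). It is a complete Noetherian local ring \cite{Maz}. Give the entries $a,b,c,d$ the degrees $0,1,-1,0$. Each $\widehat\cA/\fm_{\widehat\cA}^r$ is generated over $\Lambda$ by the entries at the elements of a finite quotient of $G$. The relations are multiplicativity, (A1)--(A3), and the vanishing of the $r$-th power of the maximal ideal. All of these are homogeneous. Hence $\widehat\cA=\prod_{w\in\Z}\cA_w$, and the universal lift $\rho^u$ has entries in the graded ring $\cA=\bigoplus_w\cA_w$.

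Let $s$ be as in Lemma \ref{trivial}, put $n=h^1(G,\ov\chi)$, and set
$$(m,m')=\begin{cases}(h,\,h)&\text{in the distinguished case,}\\ (h^1(G,\ov\chi^{-1}),\,h^1(G,\ov\chi^{-1})-1)&\text{in the exceptional case.}\end{cases}$$
The integers $s,m,n$ are positive. Let $P^\circ=\Lambda[t_1,\dots,t_s,b_1,\dots,b_m,c_1,\dots,c_n]$, where $t_i,b_i,c_j$ have degrees $0,1,-1$. It is an algebra over the polynomial ring $Q^\circ=\Lambda[t_i,w_{ij}]$ via $w_{ij}\mapsto b_ic_j$. Put $Q=\Lambda[[t_i,w_{ij}]]$ and $P=P^\circ\otimes_{Q^\circ}Q$. Each $P_w$ is a finite $Q$-module, equal to the degree $w$ part of $\widehat P=\Lambda[[t_i,b_i,c_j]]$.

\begin{prop}\label{presentation}
There is a graded isomorphism
$$\cA\cong P/(r^0_1,\dots,r^0_{s-1},\,r^+_1,\dots,r^+_{m'},\,r^-_1,\dots,r^-_{n-1}),$$
where $r^0_i,r^+_i,r^-_j$ have degrees $0,1,-1$ and lie in $(\fm_{\widehat P}^2,\fm_\Lambda)$. The variables $t_i,b_i,c_j$ map to values of $a-1,b,c$ respectively.
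\end{prop}

\begin{proof}
The trace zero adjoint of $\diag(1,\ov\chi)$ is the sum of $W_0=\F$, $W_1=\ov\chi^{-1}$ and $W_{-1}=\ov\chi$. Put $W_w=0$ for other $w$. Every class in $H^1(G,W_{\pm1})$ has a unique cocycle vanishing at $\sigma_0$. In the distinguished case this cocycle vanishes on $D_p$ if and only if the class does. So the cotangent space of $\widehat\cA/\fm_\Lambda\widehat\cA$ has dimensions $s,m,n$ in degrees $0,1,-1$. Choosing a basis among the matrix entries gives a graded surjection $\widehat P\to\widehat\cA$ with kernel $J\subset(\fm_{\widehat P}^2,\fm_\Lambda)$. As we may add zero relations, it remains to bound the graded pieces of $J/\fm_{\widehat P}J$.

A functional $\theta$ on the degree $w$ piece defines, by push-out, a graded extension $\widehat\cA_\theta$ of $\widehat\cA$ by $\F$, placed in degree $w$. If $\rho^u$ lifts to $\widehat\cA_\theta$ subject to (A1)--(A3), this extension splits. Since $J\subset(\fm_{\widehat P}^2,\fm_\Lambda)$, that forces $\theta=0$.

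Lift $a,b,c$ to continuous functions with homogeneous values in $\widehat\cA_\theta$, lifting $0$ to $0$, and put $d=(\delta+bc)/a$. By homogeneity the obstruction cocycle takes values in $W_w$. Its class $o(\theta)\in H^2(G,W_w)$ is linear in $\theta$. If $o(\theta)=0$, we can correct the lift by a $W_w$-valued cochain to get a homomorphism, and then by a coboundary to get (A1). For degree reasons (A2) is automatic unless $w=0$, and (A3) is automatic unless $w=1$. Thus $\theta\mapsto o(\theta)$ is injective if $w\neq0,1$, or if $w=1$ in the exceptional case. Lemma \ref{odd}(1) gives the required bounds for these $w$.

Let $w=1$ in the distinguished case. Our lift is triangular on $D_p$, so $o(\theta)\in\ker\res^2$. If $o(\theta)=0$, the entry $b$ of the corrected lift defines a cocycle on $D_p$. Its class in $\coker\res^1$ is well defined and linear in $\theta$. If that class vanishes, a further correction by a global cocycle achieves (A3), and with it (A1). By Lemma \ref{odd}(2) at most $h$ relations are needed.

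Let $w=0$. For $\ell\in\Sigma_0$ the representation $\rho^u|_{D_\ell}\cong\psi_\ell\oplus\delta\psi_\ell^{-1}$ lifts, because $\psi_\ell$ is unramified. So $o(\theta)$ lies in the kernel considered in Lemma \ref{trivial}. If $o(\theta)=0$, the character $\psi_\ell$ of the corrected lift is an unramified character times $1+\alpha_\ell$, for a homomorphism $\alpha_\ell:D_\ell\to\F$. By class field theory there is a homomorphism $\alpha:G\to\F$ agreeing with $\alpha_\ell$ on $I_\ell$ for all $\ell\in\Sigma_0$. Multiplying the lift by $\diag(1-\alpha,1+\alpha)$ achieves (A2). So at most $s-1$ relations are needed.
\end{proof}

The ring $\cA$ also sees representations whose reduction is not diagonal.

\begin{lemma}\label{rees}
Let $A\subset A'$ be $\Lambda$-algebras, with $A$ complete Noetherian local with finite residue field. Let $\rho:G\to\GL_2(A')$ satisfy (A1)--(A3). Suppose that $a,d$ are continuous, $A$-valued and reduce to $1,\ov\chi$. Suppose also that $b,c$ are continuous with values in a finitely generated $A$-module, and that all $b(\sigma)c(\sigma')$ lie in $\fm_A$. Then $\rho$ is the image of $\rho^u$ under a $\Lambda$-algebra map $\cA\to A'$.
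\end{lemma}

\begin{proof}
Let $\cR\subset A'[z,z^{-1}]$ be the graded $A$-algebra generated by all $b(\sigma)z$ and $c(\sigma)z^{-1}$. It is finitely generated, $\cR_0=A$, and $\fn=\fm_A\oplus\bigoplus_{w\neq0}\cR_w$ is a maximal ideal. The conjugate of $\rho$ by $\diag(z,1)$ has entries in $\cR$ and reduces to $\diag(1,\ov\chi)$ modulo $\fn$. We get compatible graded maps $\cA\to\cR/\fn^r$. On the finite $A$-module $\cR_w$ the $\fn$-adic topology is the $\fm_A$-adic one, so in the limit we get a map $\cA\to\cR$. Now set $z=1$.
\end{proof}

\subsection{The scheme of ordinary pairs}
We adjoin coordinates $x,y$ for the ordinary line. Grade $P^\circ[x,y]$ by $\Z^2$, giving $P^\circ_w$ the degree $(w,-w)$ and $x,y$ the degrees $(1,0),(0,1)$. Let $\cU\subset\Spec P^\circ[x,y]$ be the union of the loci where one of $xy$, $b_iy$, $c_jx$ is invertible. On each of these loci the degrees of the two invertible variables form a basis of $\Z^2$. Hence $Y^\circ=\cU/\mathbf G_m^2$ is covered by affine spaces over $\Lambda$ of dimension
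$$\nu=s+m+n.$$
Let $\Oo(i,j)$ be the line bundle of functions of degree $(i,j)$, and $\cL=\Oo(1,1)$. The ring $\bigoplus_{k\ge0}P^\circ[x,y]_{(k,k)}$ is generated over $Q^\circ$ by $xy$, $b_iy^2$, $c_jx^2$, and $Y^\circ$ is its $\Proj$. So $Y=Y^\circ\otimes_{Q^\circ}Q$ is projective over $Q$, and $\cL$ is very ample. The completed local rings of $Y$ at closed points are those of $Y^\circ$, so they are regular of dimension $\nu+2$. As the complement of $\cU$ has codimension at least two,
$$\Gamma(Y,\Oo_Y)=P_0,\qquad\Gamma(Y,\cL)=P_0\,xy\oplus P_1\,y^2\oplus P_{-1}\,x^2.$$

Let $v=(x,y)^t$, a nowhere vanishing section of $\cV=\Oo(1,0)\oplus\Oo(0,1)$. For $\sigma\in G$ put
\begin{equation}\label{betaformula}
\beta(\sigma)=\rho^u(\sigma)v\wedge v=(a(\sigma)-d(\sigma))xy+b(\sigma)y^2-c(\sigma)x^2.
\end{equation}
We define sections $q_{10},q_{01},q_{11}$ of degrees $(1,0),(0,1),(1,1)$, lifting coefficients homogeneously from $\cA$ to $P$. In the distinguished case they are
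$$q_{10}=x,\qquad q_{01}=(a(\tau_p)-1)y,\qquad q_{11}=r^+_my^2.$$
In the exceptional case they are given by
$$(q_{10},q_{01})^t=(\rho^u(\tau_p)-\delta(\tau_p))v,\qquad q_{11}=\beta(\sigma_p).$$
Let $Z\subset Y$ be the zero scheme of the $\nu$ sections
\begin{equation}\label{equations}
r^0_1,\dots,r^0_{s-1},\quad r^+_1,\dots,r^+_{m-1},\quad r^-_1,\dots,r^-_{n-1},\quad q_{10},\ q_{01},\ q_{11}.
\end{equation}
In the distinguished case $y$ is invertible on $Z$. So in both cases all the relations of $\cA$ hold on $Z$, and $\rho^u$ defines an action of $G$ on $\cV|_Z$.

\begin{prop}\label{Z}
\leavevmode
\begin{enumerate}
\item The line $\Oo_Zv$ is $D_p$-stable, and $D_p$ acts on the quotient by an unramified character $\psi$. Every point of $Z$ in a local ring gives a pair, which is ordinary if the ring is finite.
\item Every ordinary pair arises in this way.
\item The $Q$-submodule $T^\flat\subset\Gamma(Z,\Oo_Z)$ spanned by $1$ and $\psi(\sigma_p)$ is a local ring. It is topologically generated over $\Lambda$ by $\psi(\sigma_p)$ and the traces.
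\item The $Q$-span $B$ of the $\beta(\sigma)$ is the image of $\Gamma(Y,\cL)$ in $\Gamma(Z,\cL)$. It is a $T^\flat$-module, and $Z\to\Proj\Sym_{T^\flat}B$ is a closed immersion.
\end{enumerate}
\end{prop}

\begin{proof}
The elements $e_1=(\sigma_0-d(\sigma_0))/(a(\sigma_0)-d(\sigma_0))$ and $e_2=1-e_1$ of $\cA_0[G]$ act as the diagonal idempotents. Extending $\beta$ linearly, we have
\begin{equation}\label{idem}
\beta(e_1)=xy,\qquad\beta(e_1\sigma e_2)=b(\sigma)y^2,\qquad\beta(e_2\sigma e_1)=-c(\sigma)x^2.
\end{equation}
So $B$ is the image of $\Gamma(Y,\cL)$. In particular the $\beta(\sigma)$ generate $\cL|_Z$, which means that the translates of $v$ generate $\cV|_Z$.

At a point in a finite local ring the action is continuous. Residually $a=1$, $d=\ov\chi$ and $b(\sigma)c(\sigma')=0$, which gives (i), and (A2) gives (iii). In the distinguished case (ii) holds with $\psi=a|_{D_p}$, since $x=0$, $b|_{D_p}=0$ and $a(\tau_p)=1$. In the exceptional case $D_p$ acts through a $p$-group, generated by $\sigma_p$ and $\tau_p$. The equations say that both preserve the line and that $\tau_p$ acts trivially on the quotient, so (ii) holds again. Identities on $Z$ can be checked on infinitesimal neighbourhoods of closed points, which are spectra of finite local rings. This proves (1).

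Given an ordinary pair over $A$, diagonalise $\sigma_0$ with first eigenvalue congruent to $1$. The reduction is then triangular with diagonal $(1,\ov\chi)$, and in the distinguished case $V^+$ is the second coordinate line. Lemma \ref{rees} gives a map $\cA\to A$. A generator of $V^+$ extends it to $\cA[x,y]$. Some value of \eqref{betaformula} is a unit, so we get a point of $Y$, and it lies on $Z$ by (ii). This proves (2).

The element $\psi(\sigma_p)$ equals $a(\sigma_p)$ in the distinguished case. In the exceptional case it is a root of the characteristic polynomial of $\sigma_p$, whose reduction has $1$ as a double root. So $T^\flat$ is a local ring. The closed subalgebra generated by traces contains $a(\sigma_0)$ and $d(\sigma_0)$ by Hensel's lemma. It therefore contains
\begin{equation}\label{traces}
a(\sigma)=\tr\rho^u(e_1\sigma)\quad\text{and}\quad b(\sigma)c(\sigma')=a(\sigma\sigma')-a(\sigma)a(\sigma').
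\end{equation}
This proves (3). Finally $\psi(\sigma_p)\beta(\sigma)=\beta(\sigma_p\sigma)$, and $\cL$ is very ample, which gives (4).
\end{proof}

\subsection{A duality theorem}
Let $K$ be the Koszul complex of the sections \eqref{equations} on $Y$, placed in degrees $[-\nu,0]$. We do not claim that it resolves $\Oo_Z$; in general it does not. Put $M_k=R\Gamma(Y,K\otimes\cL^k)$.

\begin{thm}\label{duality}
Suppose that $T^\flat$ is a finitely generated $\Lambda$-module.
\begin{enumerate}
\item The complexes $M_0$ and $M_1$ are finite free $\Lambda$-modules placed in degree $0$, and $M_1\cong\Hom_\Lambda(M_0,\Lambda)$ as $Q$-modules.
\item The natural maps $M_0\to\Gamma(Z,\Oo_Z)$ and $M_1\to\Gamma(Z,\cL)$ have images $T^\flat$ and $B$.
\end{enumerate}
\end{thm}

We first compute the cohomology of line bundles on $Y$.

\begin{lemma}\label{toric}
Let $q>0$. If $H^q(Y,\Oo(i,j))\neq0$, then one of the following holds:
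\begin{itemize}
\item[(a)] $q=1$ and $i+j\leq-2$;
\item[(b)] $q=m$ and $i\leq-m-1$;
\item[(c)] $q=n$ and $j\leq-n-1$.
\end{itemize}
The $Q$-module $H^1(Y,\Oo(-1,-1))$ is generated by the \v Cech class of $1/xy$ for the cover $\{x\neq0\}$, $\{y\neq0\}$.
\end{lemma}

\begin{proof}
By flat base change it suffices to compute the graded pieces of $H^q(\cU,\Oo_\cU)$. Cover $\cU$ by $\cU_x=\{x\ne0\}$ and $\cU_y=\{y\ne0\}$. The set $\cU_y$ is the complement of $x=b_1=\dots=b_m=0$ in $\Spec P^\circ[x,y^{\pm1}]$. So its ring of functions is $P^\circ[x,y^{\pm1}]$, and its only higher cohomology is $H^m$. The latter is spanned by monomials with negative exponents in $x$ and in all the $b_i$, and non-negative exponents in the $c_j$. These have $i\leq-m-1$. In the same way $\cU_x$ accounts for (c).

The intersection $\cU_x\cap\cU_y$ is the affine scheme $\Spec P^\circ[x^{\pm1},y^{\pm1}]$. The one remaining term of the Mayer--Vietoris sequence is therefore the submodule $x^{-1}y^{-1}P^\circ[x^{-1},y^{-1}]$ of $H^1$. This gives (a) and the last assertion.
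\end{proof}

\begin{proof}[Proof of Theorem \ref{duality}]
Let $k\in\{0,1\}$. The complex $K\otimes\cL^k$ has one summand for each subset $\mathcal I$ of the list \eqref{equations}. It lies in cohomological degree $-|\mathcal I|$ and equals $\Oo(i,j)$, where $(i,j)$ is $(k,k)$ minus the sum of the degrees of the members of $\mathcal I$. Its $H^q$ contributes to $M_k$ in degree $q-|\mathcal I|$.

The first coordinate of the degree of each section is at most $1$. So case (b) requires $|\mathcal I|\geq m+1$ and contributes in negative degree. The same holds for (c). The sum of the two coordinates is $1,1,2$ for $q_{10},q_{01},q_{11}$, and $0$ for the other sections. So case (a) requires $|\mathcal I|\geq2$, unless $k=0$ and $\mathcal I=\{q_{11}\}$.

It follows that $M_0$ and $M_1$ have no cohomology in positive degrees, and that $\Gamma(Y,\cL)\to H^0(M_1)$ is onto. Moreover $H^0(M_0)$ is generated over $Q$ by $1$ and any class mapping to $1/xy\in H^1(Y,\Oo(-1,-1))$. To produce such a class write $q_{11}=\alpha_0xy+\alpha_1y^2+\alpha_{-1}x^2$. The functions
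$$\alpha_{-1}x/y\ \text{ on }\{y\neq0\},\qquad-\alpha_0-\alpha_1y/x\ \text{ on }\{x\neq0\}$$
differ by $q_{11}/xy$. Together with $1/xy$ they form a \v Cech cocycle of $K$. Its image in $\Gamma(Z,\Oo_Z)$ is $0$ in the distinguished case. In the exceptional case the eigenvalue of $\sigma_p$ on $v$ is $d+cx/y$ on the first open set and $a+by/x$ on the second, so the image is $\psi(\sigma_p)-a(\sigma_p)$. Thus $H^0(M_0)$ and $H^0(M_1)$ have images $T^\flat$ and $B$.

The degrees of the variables add up to $(m-n+1,n-m+1)$, so the canonical bundle of $Y^\circ$ over $\Lambda$ is $\omega=\Oo(n-m-1,m-n-1)$. The degrees of the sections \eqref{equations} add up to $(m-n+2,n-m+2)$. Put $\DD_Y=R\mathcal{H}om(-,\omega[\nu])$. The self-duality of the Koszul complex gives
\begin{equation}\label{selfdual}
\DD_Y(K\otimes\cL^k)\cong K\otimes\cL^{1-k}.
\end{equation}
Let $e=s+mn$ be the relative dimension of $Q^\circ$ over $\Lambda$. The relative dualizing complex of the projective morphism $Y^\circ\to\Spec Q^\circ$ is $\omega[\nu-e]$, and its formation commutes with the flat base change to $Q$. Grothendieck duality \cite{Har} therefore gives $R\Gamma\circ\DD_Y=R\Hom_Q(R\Gamma(-),Q[e])$.

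Let $M$ be a bounded complex of $Q$-modules with cohomology finite over $\Lambda$. Its local cohomology is the same over $Q$ and over $\Lambda$. By local duality both $R\Hom_Q(M,Q[e])$ and $R\Hom_\Lambda(M,\Lambda)$ are the Pontryagin dual of $R\Gamma_{\fm_\Lambda}(M)[2]$. By our hypothesis this applies to $M=R\Gamma(Y,C)$ for any bounded complex $C$ with coherent cohomology supported on $Z$. So for such $C$ we have, functorially,
\begin{equation}\label{GD}
R\Gamma(Y,\DD_YC)\cong R\Hom_\Lambda(R\Gamma(Y,C),\Lambda).
\end{equation}
In particular $M_{1-k}\cong R\Hom_\Lambda(M_k,\Lambda)$. As $M_k$ has no cohomology in positive degrees, $M_{1-k}$ has none in negative degrees. So both are modules. Then $\Ext^i_\Lambda(M_k,\Lambda)=0$ for $i>0$, and $M_k$ is free because $\Lambda$ is regular local.
\end{proof}

\section{$R=T$ theorem in the ordinary case}

\subsection{$\Lambda$-adic cusp forms}
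We use the following results of Hida and Wiles \cite{Hi,Wi88}. An ordinary $\Lambda$-adic cuspidal newform $\cF=\sum c(j,\cF)q^j$ has coefficients in the integral closure $\Oo_L$ of $\Lambda$ in a finite extension $L\subset\ov\cK$ of $\cK$. Attached to it is an absolutely irreducible representation $\rho_\cF$ over $L$, continuous on a stable lattice, with $\tr\rho_\cF(\Frob_\ell)=c(\ell,\cF)$ at good primes. It has a $D_p$-stable line with unramified quotient, on which Frobenius acts by $c(p,\cF)$. Every ordinary $p$-stabilised newform of weight $k\geq2$ is a specialisation of such an $\cF$ of the same tame level, and the Hecke algebra is \'etale over $\Lambda$ at the corresponding point.

Let $\cN$ be the set of those $\cF$ for which $\rho_\cF$ factors through $G$, has determinant $\delta$ and satisfies (iii), and for which
$$c(\ell,\cF)\equiv1+\chi(\Frob_\ell)\quad(\ell\notin\Sigma),\qquad c(p,\cF)\equiv1\pmod{\fm_{\Oo_L}}.$$
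By local-global compatibility, (iii) says that the tame level and the conductor of $\chi$ have the same $\ell$-part for $\ell\in\Sigma_0$. The set $\cN$ is finite, as Proposition \ref{generic} will show again.

\begin{definition}
Let $\T\subset\prod_{\cF\in\cN}\ov\cK$ be the $\Lambda$-algebra generated by the elements $T_\ell=(c(\ell,\cF))_\cF$ for $\ell\notin\Sigma$ and $U_p=(c(p,\cF))_\cF$. Let $\bS$ be the intersection of $\Lambda[[q]]$ with the $\ov\cK$-span of the series $\sum_j c(j,\cF)q^j$, where $\cF\in\cN$ and $j$ runs over the positive integers prime to $\Sigma_1$. Put $\T_1=\T/X\T$ and $S_1=\bS/X\bS\subset\Oo[[q]]$.
\end{definition}

By Chebotarev's theorem $\T$ contains all traces. It also contains $U_\ell$ for $\ell\in\Sigma_0$, by Hensel's lemma applied to a Frobenius lift on which $\ov\chi\neq1$. So $\T$ is spanned by the $T_j$ with $j$ prime to $\Sigma_1$, and the pairing $(t,f)\mapsto c(1,tf)$ identifies $\bS$ with $\Hom_\Lambda(\T,\Lambda)$. If $\Sigma_1=\emptyset$, then $\T$ and $\bS$ are the Eisenstein components of the full cuspidal Hida Hecke algebra and of the module of $\Lambda$-adic cusp forms, of tame level the prime-to-$p$ conductor of $\chi$.

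\subsection{Modularity of the generic fibre}
We need two further results from the literature.

\begin{thm}[Skinner--Wiles, Pan]\label{SWP}
\leavevmode
\begin{enumerate}
\item Let $A$ be a complete Noetherian local $\Lambda$-algebra with residue field $\F$. Let $t:G\to A$ be a continuous two-dimensional pseudocharacter with determinant $\delta$ lifting $1+\ov\chi$. Let $\psi:D_p\to1+\fm_A$ be an unramified character, and put $\psi'=\delta\psi^{-1}$. Suppose that $t|_{D_p}=\psi+\psi'$ and that
$$t\big((\sigma-\psi'(\sigma))(\sigma'-\psi(\sigma'))\sigma''\big)=0\qquad(\sigma,\sigma'\in D_p,\ \sigma''\in G).$$
If the values of $t$ and $\psi$ topologically generate $A$ over $\Lambda$, then $A$ is a finitely generated $\Lambda$-module.
\item Let $\rho:G\to\GL_2(\ov\Q_p)$ be continuous and irreducible, with residual semisimplification $1\oplus\ov\chi$ and determinant $\chi\langle\epsilon\rangle^{k-1}$, where $k\geq2$. If $\rho|_{D_p}$ has an unramified quotient of rank one, then $\rho$ is attached to an ordinary newform of weight $k$.
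\end{enumerate}
\end{thm}

Part (1) is the finiteness assertion of the theorems in \cite[\S5.1]{Pan} (distinguished case) and \cite[\S6.1]{Pan} (exceptional case), for the base field $\Q$. There the determinant is fixed and $\psi$ may ramify. One passes to that normalisation by twisting with the inverse square root of the tautological character, after which Pan's Iwasawa algebra acts through $\Lambda$. Part (2) is the main theorem of \cite{SW99} in the distinguished case, and follows from \cite[\S6.1]{Pan} in the exceptional case.

\begin{thm}[Newton--Thorne]\label{NT}
If $f$ is an ordinary newform of weight $k\geq2$, then $H^1_g(\Q,\ad^0\rho_f)=0$. In other words, every de Rham first order deformation of $\rho_f$ with constant determinant is trivial.
\end{thm}

In \cite[\S5]{NT} the group $H^1_f$ is shown to vanish unless $f$ has CM by a subfield of $\Q(\mu_{p^\infty})$. This exception does not arise, because $p$ splits in the CM field of an ordinary form. The groups $H^1_g$ and $H^1_f$ agree since the local components of $f$ are generic; see \cite{Al}.

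\begin{prop}\label{generic}
The ring $T^\flat$ is a finitely generated $\Lambda$-module. The scheme $Z_\cK$ is finite \'etale over $\cK$, and its $\ov\cK$-points correspond bijectively to the $\rho_\cF$ with $\cF\in\cN$.
\end{prop}

\begin{proof}
The first assertion follows from Proposition \ref{Z}(1), (3) and Theorem \ref{SWP}(1). So $Z$ is projective over $\Lambda$, and $T^\flat$ is generated as an algebra by $\psi(\sigma_p)$ and the traces. By Proposition \ref{Z}(4), a point of $Z$ in any local $\Lambda$-algebra is determined by the isomorphism class of its pair.

Let $\cF\in\cN$ and diagonalise $\rho_\cF(\sigma_0)$. By \eqref{traces} the hypotheses of Lemma \ref{rees} hold for $\Oo_L\subset L$. The ordinary line generates $\rho_\cF$ by irreducibility. As in the proof of Proposition \ref{Z}(2) we get a point of $Z(L)$. This embeds $\cN$ into $Z(\ov\cK)$.

Only finitely many characters $\eta:G\to\ov\Q_p^\times$ are unramified at $p$ and reduce to $1$ or $\ov\chi$, and they have finite order. Choose $k\geq3$ such that Lemma \ref{charzero} holds for all the characters $\eta^2\chi^{-1}$. Let $\fq\subset\Lambda$ be the prime of weight $k$, and $Z_k$ the fibre of $Z$ over its residue field $E$.

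Let $(V,V^+)$ be the pair at a point of $Z_k(\ov\Q_p)$. The action on $V$ is continuous, since the $\cA_w$ are finite $Q$-modules. We claim that $V$ is irreducible. A stable line would be complementary to $V^+$, so its character would be one of the $\eta$. The extension class of $V$ would lie in $H^1(G,\eta^2\chi^{-1}\langle\epsilon\rangle^{1-k})$ and be trivial on $D_p$, hence trivial. Then $V$ would be a sum of two characters which are distinct on $D_p$, and $V^+$ would be $G$-stable. This is impossible.

By Theorem \ref{SWP}(2), $V$ is attached to an ordinary newform, which is a specialisation of a member of $\cN$. A tangent vector to $Z_k$ at this point gives a first order deformation of $V$ with constant determinant. On $D_p$ it is an extension of an unramified module by an unramified twist of $\chi\langle\epsilon\rangle^{k-1}$, so it is de Rham \cite{PR}. By Theorem \ref{NT} it is trivial. Its line is the image of $\tau_p-1$, so the deformed pair is trivial too, and the tangent vector is zero. Thus $Z_k$ is finite \'etale.

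By properness $Z$ is finite and unramified over $\Lambda_\fq$, so $Z_\cK$ is finite \'etale. Choose a valuation ring of $\ov\cK$ dominating $\Lambda_\fq$. The specialisation map $Z(\ov\cK)\to Z_k(\ov\Q_p)$ is injective by unramifiedness, and we have seen that it is surjective on $\cN$. Hence $Z(\ov\cK)=\cN$.
\end{proof}

\subsection{Modularity of ordinary pairs}

\begin{prop}\label{TS}
One has $M_0=T^\flat=\T$ and $M_1=B$. The ring $\T$ is free over $\Lambda$, and the duality of Theorem \ref{duality} is an isomorphism of $\T$-modules $B\cong\bS$.
\end{prop}

\begin{proof}
The cohomology sheaves of $K$ are $\Oo_Z$-modules, and $Z_\cK$ is affine. Hence $M_k\otimes_\Lambda\cK=\Gamma(Z_\cK,\cL^k)$. Since $M_0$ and $M_1$ are free, they inject into these spaces. Theorem \ref{duality}(2) gives $M_0=T^\flat$ and $M_1=B$. The image of $T^\flat$ in $\prod_{\cN}\ov\cK$ is $\T$ by Proposition \ref{Z}(3).

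The isomorphism $B\cong\Hom_\Lambda(\T,\Lambda)=\bS$ is $Q$-linear. Traces separate the members of $\cN$, so $Q\otimes_\Lambda\cK\to\T\otimes_\Lambda\cK$ is onto. As both modules are torsion-free, the isomorphism is $\T$-linear.
\end{proof}

We identify $B$ with $\bS$. Since $\End_\T(\bS)=\T$, any other identification differs from this one by a unit, which acts trivially on $\PP(\bS)=\Proj\Sym_\T\bS$. Put
$$\beta_0=xy,\qquad\beta_+(\sigma)=b(\sigma)y^2,\qquad\beta_-(\sigma)=c(\sigma)x^2,\qquad\kappa(\sigma,\sigma')=b(\sigma)c(\sigma').$$
The elements $\beta_0,\beta_\pm(\sigma)$ generate $\bS$, and the $\kappa(\sigma,\sigma')$ lie in $\fm_\T$. Because $\T$ and $\bS$ are torsion-free, all of them can be read off from the representations $\rho_\cF$.

\begin{definition}
Let $\cM\subset\PP(\bS)$ be the closed subscheme defined by the quadrics
\begin{equation}\label{quadrics}
\beta_+(\sigma)\beta_-(\sigma')-\kappa(\sigma,\sigma')\beta_0^2\in\Sym^2_\T\bS\qquad(\sigma,\sigma'\in G),
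\end{equation}
and let $\cM_1\subset\PP(S_1)$ be its fibre over $X=0$.
\end{definition}

In the distinguished case $\beta_0=\beta_-=0$, so $\cM=\PP(\bS)$. Recall that a point of $\PP(\bS)$ in a local $\Lambda$-algebra $A$ consists of a homomorphism $\lambda:\T\to A$ and a $\lambda$-linear map $\varphi:\bS\to A$ whose image contains a unit, with $\varphi$ taken up to $A^\times$.

\begin{thm}\label{moduli}
For every finite local $\Lambda$-algebra $A$, the isomorphism classes of ordinary pairs over $A$ are in natural bijection with $\cM(A)$. The point $(\lambda,\varphi)$ attached to $(V,V^+)$ is characterised by
\begin{equation}\label{char}
\lambda(T_\ell)=\tr(\Frob_\ell|V),\qquad\lambda(U_p)=\psi(\sigma_p),\qquad\varphi\circ\beta=\beta_V.
\end{equation}
Moreover $Z=\cM$.
\end{thm}

\begin{proof}
By Propositions \ref{Z}(4) and \ref{TS}, $Z$ is a closed subscheme of $\PP(\bS)$, and the quadrics vanish on it. By Proposition \ref{Z}(2) an ordinary pair gives a point of $Z(A)\subset\cM(A)$ satisfying \eqref{char}. These equations determine the point, and by Lemma \ref{beta} the point determines the pair.

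Conversely let $(\lambda,\varphi)\in\cM(A)$. After scaling, $\varphi$ takes the value $1$ on $\beta_0$, on some $\beta_+(\sigma_1)$, or on some $\beta_-(\sigma_1)$. Define functions $b',c':G\to A$ and a vector $v'\in A^2$ as follows.
$$\begin{array}{c|c|c|c}
&b'(\sigma)&c'(\sigma)&v'\\ \hline
\varphi(\beta_0)=1&\varphi(\beta_+(\sigma))&\varphi(\beta_-(\sigma))&(1,1)\\
\varphi(\beta_+(\sigma_1))=1&\varphi(\beta_+(\sigma))&\lambda(\kappa(\sigma_1,\sigma))&(\varphi(\beta_0),1)\\
\varphi(\beta_-(\sigma_1))=1&\lambda(\kappa(\sigma,\sigma_1))&\varphi(\beta_-(\sigma))&(1,\varphi(\beta_0))
\end{array}$$
In each row $b'(\sigma)c'(\sigma')=\lambda(\kappa(\sigma,\sigma'))$. In the first row this is \eqref{quadrics}. In the second it follows from the identity $\kappa(\sigma_1,\sigma')\beta_+(\sigma)=\kappa(\sigma,\sigma')\beta_+(\sigma_1)$ in $\bS$, and the third is symmetric. The identity $b(\sigma\sigma')=a(\sigma)b(\sigma')+b(\sigma)d(\sigma')$ and its analogue for $c$ pass to $b'$ and $c'$ by linearity. Hence
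$$\rho=\mat{\lambda\circ a&b'\\c'&\lambda\circ d}$$
is a continuous representation satisfying (i) and (A2).

By \eqref{betaformula} and \eqref{quadrics} we have $\rho(\sigma)v'\wedge v'=\varphi(\beta(\sigma))$ in each row. Some of these values are units, so $(\rho,Av')$ is a pair. By Lemma \ref{beta} it satisfies (ii), with character $\lambda\circ\psi$. It is therefore an ordinary pair with point $(\lambda,\varphi)$. This also shows that $Z$ and $\cM$ have the same points in finite local rings, so they are equal.
\end{proof}

\begin{cor}\label{abvar}
There is a $\T[G]$-lattice $H$ in the representation $(\rho_\cF)_\cF$ over $\T\otimes_\Lambda\cK$, free over $\Lambda$, such that for every ordinary pair over $A$ the module $V$ is a quotient of $H\otimes_\T A$. Moreover $V$ embeds, as a Galois module, in the torsion of an abelian variety isogenous to a power of $J_1(M)$, for some $M$ divisible only by primes in $\Sigma$.
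\end{cor}

\begin{proof}
Let $H=\T[G]v\subset\Gamma(Z_\cK,\cV)$. The map $w\mapsto w\wedge v$ sends $H$ onto $\bS$. An element of the kernel has the form $tv$ with $t\in\T\otimes\cK$. Then $tH\subset H$, so $t\in\End_\T(\bS)=\T$. Thus $H$ is an extension of $\bS$ by $\T$, and it is free over $\Lambda$. If $r\in\T[G]$ kills $v$, then $\beta(\sigma r)=0$ for all $\sigma$. By \eqref{char} and Lemma \ref{beta}, $r$ then kills $V^+$. This gives the surjection $H\otimes_\T A\to V$.

For $j$ large $A$ is an algebra over $\Lambda_j=\Lambda/(\gamma^{p^j}-(1+p)^{p^j})$. The module $H\otimes_\Lambda\Lambda_j$ is free over $\Z_p$. Since $\T$ is \'etale over $\Lambda$ in weight two, it is a lattice in a sum of representations attached to weight two newforms. So $V$ is the quotient of a stable lattice in some $V_p(J_1(M))^{\oplus i}$ by a stable sublattice of finite index. The sublattice is the Tate module of the required abelian variety.
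\end{proof}

\subsection{The main result}
We collect the hypotheses. The prime $p$ is odd [this is used in section 2 and in Theorem \ref{SWP}]. The character $\chi$ is odd and of finite order [oddness fixes the number of relations in Proposition \ref{presentation}]. The sets $\Sigma$ and $\Sigma_0$ are arbitrary, as in section \ref{assumptions}. Put
$$\mu=\begin{cases}h&\text{in the distinguished case,}\\1+h+h'&\text{in the exceptional case.}\end{cases}$$

\begin{thm}\label{main}
Let $(\rho_0,V_0^+)$ be an ordinary pair over $\F$, let $z_0\in\cM_1(\F)$ be the corresponding point, and let $R$ be its deformation ring in weight one.
\begin{enumerate}
\item There is an isomorphism $R\cong\widehat\Oo_{\cM_1,z_0}$ taking $\tr\rho^{\rm univ}(\Frob_\ell)$ to $T_\ell$ for $\ell\notin\Sigma$. In the distinguished case $\cM_1=\PP(S_1)$.
\item The minimal number of generators of the $\T_1$-module $S_1$ is $\mu$.
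\item The following are equivalent:
\begin{itemize}
\item[(a)] $\mu=1$;
\item[(b)] the map $\T_1\to R$ is an isomorphism;
\item[(c)] $R$ is a finitely generated $\Oo$-module;
\item[(d)] $\T_1$ is Gorenstein;
\item[(e)] $\T_1$ is a complete intersection.
\end{itemize}
\item In the distinguished case $\dim R/\varpi R=h-1$, and $R[1/p]$ is finite-dimensional over $E$. In particular $R$ is flat over $\Oo$ if and only if $h=1$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) is Theorem \ref{moduli} for the algebras in which $X=0$.

For (2), attach to $\varphi\in\Hom_\T(\bS,\F)$ the triple
$$(\varphi(\beta_0),\ \ov\chi^{-1}\cdot\varphi\circ\beta_+,\ \varphi\circ\beta_-).$$
It determines $\varphi$. The last two entries are cocycles in $\ov\chi^{-1}$ and $\ov\chi$ which vanish at $\sigma_0$, so they are determined by their classes. In the distinguished case only the middle entry can be non-zero, and it lies in $\Sel(\ov\chi^{-1})$. Every non-zero class in this group defines an ordinary pair over $\F$, so it occurs by Theorem \ref{moduli}.

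In the exceptional case $\rho^u(\sigma)v=\psi'(\sigma)v$ for $\sigma\in D_p$, where $\psi'=\delta\psi^{-1}\equiv1$. Hence $\beta_+(\sigma)=(\psi'(\sigma)-a(\sigma))\beta_0$ and $\beta_-(\sigma)=(\psi'(\sigma)-d(\sigma))\beta_0$ lie in $\fm_\T\bS$. So the triple lies in $\F\oplus\Sel(\ov\chi^{-1})\oplus\Sel(\ov\chi)$. The three summands are attained by ordinary pairs over $\F$: take $1\oplus\ov\chi$ with the line $(1,1)$, upper triangular extensions with the line $(0,1)$, and lower triangular extensions with the line $(1,0)$. This proves (2).

It also shows that the fibre of $\cM$ over $\fm_\T$ is $\PP^{h-1}$ in the distinguished case. In the exceptional case, by \eqref{quadrics}, it is the union of a $\PP^h$ and a $\PP^{h'}$ meeting in a point. If $\mu>1$ this fibre has no isolated points, so (c) implies (a). Clearly (b) implies (c), and (e) implies (d). Since $S_1=\Hom_\Oo(\T_1,\Oo)$, part (2) shows that (d) implies (a).

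Suppose that $\mu=1$. Then $\bS\cong\T$ and $\PP(\bS)=\Spec\T$. The closed subscheme $\cM=Z$ is all of $\Spec\T$, because $\T$ injects into $\Gamma(Z,\Oo_Z)$. This gives (b). The two-dimensional ring $\T=\widehat\Oo_{Z,z_0}$ is the quotient of a regular local ring of dimension $\nu+2$ by $\nu$ elements, and $X$ is not a zero-divisor in it. This gives (e).

In (4) the dimension is that of the fibre, since $\T_1/\varpi\T_1$ is Artinian. In the distinguished case the irreducibility argument of Proposition \ref{generic} applies with $k=1$, by Lemma \ref{charzero}. So a point of $\cM_1(\ov\Q_p)$ is determined by its trace, and there are finitely many of them. The closure of the generic fibre in $\cM_1$ is therefore finite over $\Oo$, and so is the quotient of $R$ by its $\Oo$-torsion.
\end{proof}

\begin{rem}
In \cite{BK} the character $\chi$ has order prime to $p$ and tame conductor $N$. The hypotheses made there force all deformations to be unramified at $\ell\nmid Np$. This is imposed if $\ell\equiv1\pmod p$, and otherwise it holds because $\ell$ is not an eigenvalue of $\Frob_\ell$ on $\ad\rho_0$. At $\ell\mid N$ condition (iii) is imposed if $\ell\equiv1\pmod p$ and is automatic otherwise. So the rings $R$ and $\T^\Sigma$ of \cite{BK} are our $R$ and $\T_1$ for $\Sigma_0=\{\ell\mid N\}$ and $\Sigma_1=\emptyset$. By Remark \ref{classgroups}, $\mu=1$ means that $C_F^{\chi^{-1}}$ is cyclic.
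\end{rem}

\subsection{Congruence ideals}
For a homomorphism $\lambda:\T_1\to\Oo$ put $\eta_\lambda=\lambda(\Ann_{\T_1}\ker\lambda)$. The next result needs no condition on $\mu$. Its proof is a version on $Y$ of Tate's computation for complete intersections (cf.\ the appendix to \cite{Wi95}).

\begin{thm}\label{numerical}
Let $\pi:R\to\Oo$ be an $\Oo$-algebra map with kernel $\fp$, and let $\lambda:\T_1\to\Oo$ be the induced map. Then $\Fitt_\Oo(\fp/\fp^2)=\eta_\lambda$.
\end{thm}

\begin{proof}
The map $\pi$ is a point $z=(\lambda,\varphi)$ of $Z(\Oo)$, and $z:\Spec\Oo\to Y$ is a closed immersion. In the regular local ring $\Oo_{Y,z_0}$ its ideal is generated by a regular sequence of length $\nu+1$. Express $X$ and the $\nu$ sections \eqref{equations} in terms of this sequence, by a square matrix $\Delta$. Then $\pi(\Delta)$ is a presentation matrix of $\fp/\fp^2$. So $\Fitt_\Oo(\fp/\fp^2)$ is generated by $\pi(\det\Delta)$.

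Let $K_1$ be the Koszul complex of $X$ and \eqref{equations}, and let $\iota:K_1\to z_*\Oo$ be the augmentation. The functor $\DD_Y[1]$ takes $K_1$ to $K_1\otimes\cL$ by \eqref{selfdual}, and it takes $z_*\Oo$ to a sheaf isomorphic to $z_*\Oo$. Consider the composite
\begin{equation}\label{gysin}
z_*\Oo\xrightarrow{\ \DD_Y(\iota)[1]\ }K_1\otimes\cL\xrightarrow{\ \iota\otimes\cL\ }z_*z^*\cL.
\end{equation}
It is a map of sheaves, which we may compute at $z_0$. There $\iota$ is represented by the map of Koszul complexes given by the exterior powers of $\Delta$. This is $\det\Delta$ on the last term, so its dual is $\det\Delta$ in degree $0$. Hence \eqref{gysin} is multiplication by $\pi(\det\Delta)$, up to a unit.

Now take global sections. By Proposition \ref{TS}, $R\Gamma(K_1)=\T_1$ and $R\Gamma(K_1\otimes\cL)=S_1$. The maps $\iota$ and $\iota\otimes\cL$ induce $\lambda$ and $\varphi$. By functoriality, \eqref{GD} for $K_1$ is, up to sign, the reduction modulo $X$ of the duality between $\T$ and $\bS$. So the first arrow of \eqref{gysin} induces the transpose of $\lambda$. Its image is spanned by $\lambda\in\Hom_\Oo(\T_1,\Oo)=S_1$. Therefore $\varphi(\lambda)$ generates $\Fitt_\Oo(\fp/\fp^2)$.

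Under $\Hom_\Oo(S_1,\Oo)=\T_1$ the surjection $\varphi$ corresponds to an element $t\in\Ann(\ker\lambda)$ not divisible by $\varpi$, and $\varphi(\lambda)=\lambda(t)$. If $\Ann(\ker\lambda)$ has rank one, it is generated by $t$ and we are done. If its rank is larger, the identity $\lambda(t')t''=t't''=\lambda(t'')t'$ for its elements shows that $\lambda$ vanishes on it. Both ideals are then zero.
\end{proof}

We apply this in the setting of \cite{Mak}. Suppose that the order of $\chi$ and its conductor $N$ are prime to $p$, that $\chi|_{D_p}=1$, and that $\Sigma_0=\{\ell\mid N\}$ and $\Sigma_1=\emptyset$. For $\xi=\chi^{\pm1}$ let $u_\xi$ generate the $\xi$-part of $\Oo_F[1/p]^\times\otimes\Oo$, which is free of rank one. Using the fixed embedding $F\subset\Q_p$, put
$$l_\xi=\log_p(u_\xi)/\log_p(1+p),\qquad o_\xi=\ord_p(u_\xi),\qquad\mathsf L_{\xi^{-1}}=-l_\xi/o_\xi.$$
The representation $1\oplus\chi$ with the line $(1,1)$ defines a point $\pi$ as in Theorem \ref{numerical}. Its eigensystem $\lambda$ is that of the $p$-stabilised weight one Eisenstein series.

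\begin{cor}[Maksoud's conjecture]\label{maksoud}
The ring $\T_1$ is Gorenstein if and only if $(C'_F)^\chi=(C'_F)^{\chi^{-1}}=0$. In that case $\T_1\cong\Oo[[x_1,x_2]]/(g_1,g_2)$ with $g_i(0,0)=0$. In all cases
$$\eta_\lambda=(\mathsf L_\chi+\mathsf L_{\chi^{-1}})\,L(0,\chi)\,L(0,\chi^{-1})\,\Oo.$$
\end{cor}

\begin{proof}
The first assertion follows from Theorem \ref{main}(3) and Remark \ref{classgroups}.

Let $\fX$ be the Galois group of the maximal abelian pro-$p$ extension of $F$ unramified outside $p$, tensored with $\Oo$. By class field theory $\fX^\xi$ is an extension of $(C'_F)^\xi$ by
$$(\Oo\tau_p\oplus\Oo\sigma_p)/(\pm l_\xi\tau_p+o_\xi\sigma_p),$$
with a sign independent of $\xi$. Moreover $o_\xi\Fitt((C'_F)^\xi)=\Fitt(C_F^\xi)=L(0,\xi^{-1})\Oo$, where the last equality is \cite[Theorem 2]{MW}. For these facts see also \cite[\S\S2.1--2.2]{Mak}.

Let $W$ be a finite $\Oo$-module. A deformation of our pair to the square-zero extension $\Oo\oplus W$ has a basis, unique up to a scalar, in which $\sigma_0$ is diagonal and the line is spanned by $(1,1)$. In this basis it is given by $\alpha=a-1\in\Hom(\Gamma,W)$ together with $b\in\Hom_\Oo(\fX^{\chi^{-1}},W)$ and $c\in\Hom_\Oo(\fX^\chi,W)$. Since $\alpha(\sigma_p)=0$, the equations $q_{10},q_{01},q_{11}$ read
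$$\alpha(\tau_p)+b(\tau_p)=0,\qquad c(\tau_p)-\alpha(\tau_p)=0,\qquad b(\sigma_p)=c(\sigma_p).$$
Therefore
$$\fp/\fp^2\cong(\fX^{\chi^{-1}}\oplus\fX^\chi)/\langle(\tau_p,\tau_p),(\sigma_p,-\sigma_p)\rangle.$$
This is an extension of $(C'_F)^{\chi^{-1}}\oplus(C'_F)^\chi$ by the quotient of $\Oo^2$ by the vectors $(\pm l_{\chi^{-1}},o_{\chi^{-1}})$ and $(\mp l_\chi,o_\chi)$. Their determinant is $o_\chi o_{\chi^{-1}}(\mathsf L_\chi+\mathsf L_{\chi^{-1}})$ up to sign. Theorem \ref{numerical} now gives the formula for $\eta_\lambda$.

If the two class groups vanish, then $R=\T_1$ is a complete intersection of dimension one and $\fp$ is generated by two elements. This gives the presentation.
\end{proof}

\section{$R=T$ theorem for classical forms}

In this section $\chi$ is the character of an imaginary quadratic field $F$. We assume that $p$ is inert in $F$ and divides the class number. Let $\Sigma_0$ be the set of primes ramified in $F$, and let $\Sigma_1=\emptyset$. Write $C$ for the $p$-Sylow subgroup of $\Cl(F)$, so that $h$ is the rank of $C$. Let $R$ be the deformation ring of any $\rho_0$.

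Let $\Tcl$ be the $\Oo$-algebra generated by the $T_\ell$, $\ell\notin\Sigma$, acting on the weight one theta series of the non-trivial characters of $C$. With $+$ denoting the invariants under inversion, Chebotarev's theorem gives
$$\Tcl=\Oo[C]^+\Big/\Big(\sum_{g\in C}g\Big).$$
Here $T_\ell=[\mathfrak l]+[\mathfrak l]^{-1}$ if $\ell=\mathfrak l\ov{\mathfrak l}$ splits, and $T_\ell=0$ if $\ell$ is inert. In the representation attached to such a theta series, $\Frob_p$ has eigenvalues $\pm1$. The lattice generated by a $(-1)$-eigenvector gives an ordinary pair modulo every power of $p$. So Theorem \ref{moduli} provides a surjection $\T_1\to\Tcl$.

\begin{thm}\label{quadratic}
The following are equivalent:
\begin{itemize}
\item[(a)] the Hilbert $p$-class field of $F$ is contained in the anticyclotomic $\Z_p$-extension of $F$;
\item[(b)] the map $\T_1\to\Tcl$ is an isomorphism;
\item[(c)] $R\cong\Tcl$ as $\Oo$-algebras.
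\end{itemize}
\end{thm}

\begin{proof}
Let $\fX^-$ be the minus part of the Galois group of the maximal abelian pro-$p$ extension of $F$ unramified outside $p$. Then $n=\dim_{\F_p}\fX^-/p\fX^-$, and class field theory gives
\begin{equation}\label{cft}
0\to\Z_p\to\fX^-\to C\to0.
\end{equation}
Condition (a) says that the torsion of $\fX^-$ maps to zero in $C$. By \eqref{cft} this means that $\fX^-\cong\Z_p$, that is, $n=1$.

Each of the three conditions implies $h=1$. For (a) this is clear, and for (c) it follows from Theorem \ref{main}(3). For (b), let $\fa$ and $\ov\fa$ be the augmentation ideals of $\Oo[C]$ and $\F[C]$. Then $\Hom_\Oo(\Tcl,\Oo)\cong\fa^+$. Inversion acts by $(-1)^i$ on $\ov\fa^i/\ov\fa^{i+1}$, so $\fa^+$ surjects onto $\ov\fa^2/\ov\fa^3$. This space has dimension $h(h+1)/2$ and is killed by the maximal ideal. Theorem \ref{main}(2) gives $h(h+1)/2\leq h$, so $h=1$.

We may thus assume that $C$ is cyclic. Then $R=\T_1$, and (b) and (c) are equivalent by comparing ranks. We have $s=m=1$, and we can choose $t_1$ to map to $a(\tau_p)-1$. On the chart $b_1=y=1$ the equations $q_{10},q_{01}$ eliminate $x$ and $t_1$. This leaves
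$$R=\Oo[[c_1,\dots,c_n]]/(r^+,r^-_1,\dots,r^-_{n-1}),$$
where each $r_j^-$ lies in the product of the maximal ideal with $(c_1,\dots,c_n)$.

Let $I\subset R$ be the ideal generated by the $c_j$, or equivalently by the $\kappa(\sigma,\sigma')$. Modulo $I$ the entry $a$ is an everywhere unramified character, so it is trivial. Together with \eqref{traces} this shows that $I$ is generated by the values of $\tr\rho^{\rm univ}-1-\chi$. Its image in $\Tcl$ is therefore the principal ideal generated by $g+g^{-1}-2$, where $g$ generates $C$, and the quotient by this image is $\Oo/\#C$.

Modulo $I$ the entry $b$ restricts to an everywhere unramified homomorphism $G_F\to R/I$ whose image contains a unit. Hence $\#C$ kills $R/I=\Oo/r^+(0)$. In particular $r^+(0)\neq0$. So if a combination of the relations lies in $(c_1,\dots,c_n)$, the coefficient of $r^+$ lies in that ideal too. It follows that $I$ needs exactly $n$ generators. Thus (b) implies $n=1$.

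Conversely let $n=1$. Then $R=\Oo[[c_1]]/(r^+)$. Its flat quotient $\Tcl$ has the form $\Oo[[c_1]]/(r')$, where $r'$ divides $r^+$ and $r'(0)\Oo=\#C\cdot\Oo$. Since $r^+(0)$ divides $\#C$, the quotient $r^+/r'$ is a unit. This proves (b).
\end{proof}

\begin{rem}
The eigencurve is \'etale over weight space at the theta series, by Bella\"iche and Dimitrov \cite{BD}. So if (a) fails, $S_1\otimes\ov\Q_p$ contains an eigenform which is not one of them. Note also that the universal deformation is upper triangular modulo $\fm_{\T_1}R$, hence split at $p$. The split deformation ring of \cite{BK} therefore surjects onto a power series ring over $\F$ in $h-1$ variables. So the cyclicity assumed in \cite[Theorem 5.6]{BK} is necessary as well.
\end{rem}

\subsection{Examples}
Suppose that $C$ is cyclic. Choose an ideal $\mathfrak b$ prime to $p$ whose class has order $p$, and write $\mathfrak b^p=(\alpha)$. Condition (a) holds if and only if the connecting map $C[p]\to\Z/p$ of \eqref{cft} is non-zero. This means that $\alpha$ is not a $p$-th power in $F\otimes\Q_p$, or equivalently that $\alpha^p\not\equiv\ov\alpha\pmod{p^2}$. We take $p=3$ and $\Oo=\Z_3$.

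The field $\Q(\sqrt{-31})$ has class number $3$. For $\alpha=(1+\sqrt{-31})/2$, of norm $2^3$, we find $\alpha^3-\ov\alpha=-6\alpha-9$. So (a) holds and $R=\Tcl=\Z_3$.

The field $\Q(\sqrt{-331})$ also has class number $3$. For $\alpha=(13+\sqrt{-331})/2$, of norm $5^3$, we find $\alpha^3-\ov\alpha=9(5\alpha-182)$. So $R=\T_1$ is a complete intersection strictly larger than $\Tcl$. Its reducibility ideal $I$ needs two generators, so the criterion used in \cite{BK}, which requires $I$ to be principal, does not apply.

The field $\Q(\sqrt{-4027})$ has class group $(\Z/3)^2$. Here $S_1$ needs two generators and the $\rho_0$ are parametrised by a projective line. None of their deformation rings is finite over $\Z_3$, and all of them are given by \eqref{intro}.

\end{document}
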